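\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thm0}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question0}[thm0]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\YD}{\mathcal{YD}}
\newcommand{\ot}{\otimes}
\newcommand{\vps}{\varepsilon}
\newcommand{\FPi}{\mathrm{FP}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Calabi-Yau property]{Calabi-Yau property under monoidal Morita-Takeuchi equivalence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Wang, Yu and Zhang, in the following sharp form. Suppose that the comodule category of a Hopf algebra $L$ is monoidally equivalent to that of a twisted Calabi-Yau (CY) Hopf algebra of dimension $d$. Then $L$ is twisted CY of dimension $d$ exactly when its global dimension is finite. The proof rests on flat base change and one computation with a coaction. It uses no spectral sequence, and nothing is assumed about the antipodes.
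\end{abstract}

\maketitle

\section*{Introduction}

Many quantum groups are best understood through their tensor categories of comodules. Two Hopf algebras are \emph{monoidally Morita-Takeuchi equivalent} when these categories are linearly and monoidally equivalent. For instance, the quantum group $\mathcal B(E)$ of a non-degenerate complex bilinear form of rank at least $2$ is equivalent in this sense to some $\mathcal O_q(\mathrm{SL}_2)$ \cite{bi03}. Bichon used this to show that $\mathcal B(E)$ is twisted Calabi-Yau (CY) of dimension $3$ \cite{bi13}. The example suggests a general problem.

\begin{question0}
When does the twisted CY property pass from a Hopf algebra to a monoidally Morita-Takeuchi equivalent one?
\end{question0}

The main result of Wang, Yu and Zhang gives four sufficient conditions.

\begin{thm0}[{\cite[Theorem 4]{wyz}}; Theorem \ref{thm:wyz} below]\label{thm:A}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Hopf algebras, with $H$ twisted CY of dimension $d$. Then $L$ is twisted CY of dimension $d$ in each of these cases:
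\begin{enumerate}
\item[(i)] the trivial Yetter-Drinfeld module over $H$ has a resolution by finitely generated relative projective Yetter-Drinfeld modules, and the global dimension of $L$ is finite;
\item[(ii)] it has a bounded resolution of this kind;
\item[(iii)] $H$ is Noetherian, and the global dimension of $L$ is finite;
\item[(iv)] $L$ is Noetherian, and its global dimension is finite.
\end{enumerate}
\end{thm0}

Their proof assumes bijective antipodes. It checks case by case that $L$ is homologically smooth, and then compares $H$ and $L$ through a biGalois object $B$, which is twisted CY by a theorem of Yu \cite{yu}. The delicate point is that $V=\Ext^d_L(\kk,L)$ must be shown to be one-dimensional. One finds that $V\ot B\cong B$, but free $B$-modules need not have a well-defined rank (see Section \ref{ex1}), so counting gives only $0<\dim V<\infty$. In \cite{wyz} the gap is closed by running the computation on both sides, and then applying Ischebeck's spectral sequence and a dimension formula of Brown and Goodearl \cite{bg}.

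More recently Zhu \cite{zhu} proved, for bijective antipodes, that type $\FPi$ is a monoidal Morita-Takeuchi invariant, and that a Hopf algebra of this type with a twisted CY Galois object is Artin-Schelter Gorenstein. The latter result comes out of a study of injective dimensions of Ehresmann-Schauenburg bialgebroids. Zhu also showed that finiteness of the global dimension is \emph{not} an invariant. Ren and Zhu \cite{rz} and Bichon \cite{bi26} then showed that the two global dimensions agree when both are finite.

We deduce Theorem \ref{thm:A} from the following statement.

\begin{thm0}[Theorem \ref{thm:main}]\label{thm:B}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Hopf algebras, with $H$ twisted CY of dimension $d$. Then $L$ is twisted CY of dimension $d$ if and only if its global dimension is finite.
\end{thm0}

For bijective antipodes, Theorem \ref{thm:B} also follows by combining \cite{zhu} with \cite[Theorem 2]{wyz}, so what we offer is the proof. It has two steps. First, the bimodule $B$ is induced from the trivial module along a free ring extension $H\to B^e$. Hence finiteness conditions and Ext groups are compared by flat base change. Second, if the bimodule $V\ot B$ is a twist of $B$, then every linear endomorphism of $V$ is given by the action of an element of $B$, and the coaction forces it to be a scalar. Thus $\dim V=1$. The two steps give a single criterion, Proposition \ref{prop:key}, and the theorem is obtained by applying it twice. Injective dimensions, biduality and the comparison of left and right integrals never enter.

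The first step is a rearrangement of known ideas. The extension $H\to B^e$ and its freeness come from Brown and Zhang \cite{bz} for $B=H$ and from Yu \cite{yu} in general; they are used in the same spirit in \cite{wyz,rz,bi26}. The second step, Lemma \ref{lem:rank}, is the part for which we know no earlier source.

Sections \ref{s:prep} and \ref{s:cog} contain these two steps. Section \ref{s:anti} only serves to remove the assumption on antipodes, and Section \ref{s:yd} is needed only for case (ii). Apart from textbook homological algebra, we quote only the basic formalism of cogroupoids, recalled in Section \ref{s:cogdef}, and its extension to Yetter-Drinfeld modules, recalled in Section \ref{s:yd}. Two examples are given in Section \ref{s:ex}.

\section{Preliminaries}

Algebras and unadorned tensor products are over a field $\kk$, and modules are left modules unless we say otherwise. The product of $A^e=A\ot A^{op}$ is $(x\ot y)(a\ot b)=xa\ot by$. Left and right $A^e$-modules are regarded as $A$-bimodules by
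\[amb=(a\ot b)m\qquad\text{and}\qquad bma=m(a\ot b),\]
respectively. For an algebra endomorphism $\mu$ of $A$, the bimodule $A^\mu$ is $A$ with $b\cdot y\cdot a=by\mu(a)$. For a Hopf algebra $H$, we write $\kk$ for the trivial module and $\mathcal M^H$ for the category of right comodules.

\subsection{Cogroupoids}\label{s:cogdef}

\begin{defn}[\cite{bi14}]
A \emph{cogroupoid} $\C$ has a set of objects, an algebra $\C(X,Y)$ for each pair of objects, and coassociative, counital algebra maps
\[\Delta^Z_{X,Y}:\C(X,Y)\to\C(X,Z)\ot\C(Z,Y),\qquad \vps:\C(X,X)\to\kk,\]
written $\Delta^Z_{X,Y}(a)=a_1^{XZ}\ot a_2^{ZY}$. It also has linear maps $S=S_{X,Y}:\C(X,Y)\to\C(Y,X)$, the \emph{antipodes}, such that
\begin{equation}\label{eq:S}
h_1^{XY}S(h_2^{YX})=\vps(h)1,\qquad S(h_1^{XY})h_2^{YX}=\vps(h)1
\end{equation}
for all objects $X,Y$ and all $h\in\C(X,X)$. It is \emph{connected} if no $\C(X,Y)$ is zero.
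\end{defn}

Each $\C(X,X)$ is a Hopf algebra. As for Hopf algebras, the antipodes are algebra anti-homomorphisms and reverse the comultiplications \cite[Proposition 2.13]{bi14}:
\begin{equation}\label{eq:anti}
\Delta^Z_{Y,X}(S(a))=S(a_2^{ZY})\ot S(a_1^{XZ}),\qquad a\in\C(X,Y).
\end{equation}
We write $S^2$ for the algebra endomorphism $S_{Y,X}S_{X,Y}$ of $\C(X,Y)$. The link with comodule categories is Schauenburg's theorem \cite{sch}, in the form given by Bichon.

\begin{thm}[{\cite[Theorems 2.10 and 2.12]{bi14}}]\label{thm:sch}
Hopf algebras $H$ and $L$ are monoidally Morita-Takeuchi equivalent if and only if $H=\C(X,X)$ and $L=\C(Y,Y)$ for objects $X,Y$ of some connected cogroupoid $\C$. In that case $F=-\,\square_H\,\C(X,Y)$ is a monoidal equivalence $\mathcal M^H\to\mathcal M^L$.
\end{thm}

\subsection{Calabi-Yau algebras}\label{s:cy}

\begin{defn}
An algebra $A$ is \emph{homologically smooth} if the $A^e$-module $A$ has a bounded resolution by finitely generated projectives. It is \emph{twisted CY of dimension $d$} if, in addition, $\Ext^i_{A^e}(A,A^e)=0$ for $i\ne d$ and $\Ext^d_{A^e}(A,A^e)\cong A^\mu$ as bimodules for some automorphism $\mu$.
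\end{defn}

We need two immediate consequences. First, if $A$ is twisted CY of dimension $d$, then so is $A^{op}$, with $\mu^{-1}$ in place of $\mu$, because the flip identifies $(A^{op})^e$ with $A^e$. Second, a homologically smooth algebra has finite global dimension on both sides. Indeed, a projective bimodule resolution of $A$ splits on either side, so tensoring it over $A$ with a module gives a projective resolution of that module.

\section{Calabi-Yau property}

\subsection{Ring-theoretic preparations}\label{s:prep}

A module $M$ is \emph{of type $\FPi$} if it has a resolution by finitely generated projectives. By Schanuel's lemma, in any exact sequence
\begin{equation}\label{eq:partial}
0\to K\to P_n\to\cdots\to P_0\to M\to0
\end{equation}
with $M$ of type $\FPi$ and the $P_i$ finitely generated projective, $K$ is finitely generated \cite[VIII.4]{br}. If $M$ also has finite projective dimension, then $K$ is projective for large $n$, so the resolution can be chosen bounded. The next lemma is standard.

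\begin{lem}\label{lem:flat}
Let $R\to T$ be a ring map making $T$ a nonzero free $R$-module on each side. An $R$-module $M$ is of type $\FPi$ if and only if the $T$-module $T\ot_RM$ is. In that case, as right $T$-modules,
\[\Ext^i_T(T\ot_RM,T)\cong\Ext^i_R(M,R)\ot_RT\qquad\text{for all }i.\]
\end{lem}

\begin{proof}
The functor $T\ot_R-$ is exact and preserves finitely generated projectives, which gives ``only if''.

Conversely, an $R$-module $N$ is finitely generated whenever $T\ot_RN$ is. Indeed, finitely many generators lie in $T\ot_RN'$ for a finitely generated submodule $N'$, so $T\ot_R(N/N')=0$ and $N=N'$. Now let $T\ot_RM$ be of type $\FPi$. Then $M$ is finitely generated. Given a sequence \eqref{eq:partial} for $M$ with finitely generated projective $P_i$, tensoring with $T$ shows that $T\ot_RK$, hence $K$, is finitely generated. So the sequence can always be prolonged, and $M$ is of type $\FPi$.

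Finally, $\Hom_T(T\ot_RP,T)\cong\Hom_R(P,R)\ot_RT$ naturally in the finitely generated projective module $P$. Apply this to a resolution of $M$, and use that $-\ot_RT$ is exact.
\end{proof}

\subsection{Homological properties of cogroupoids}\label{s:cog}

Fix objects $X,Y$, possibly equal, of a connected cogroupoid $\C$, and put
\[H=\C(X,X),\qquad B=\C(X,Y).\]
We view $B^e$ as an $H$-bimodule through the algebra map
\[\iota:H\to B^e,\qquad h\mapsto h_1^{XY}\ot S(h_2^{YX}).\]
For a right $H$-module $V$, let $\Phi(V)$ be the space $V\ot B$ with the $B$-bimodule structure
\begin{equation}\label{eq:Phi}
b\,(v\ot y)\,a=va_1^{XX}\ot byS^2(a_2^{XY}).
\end{equation}

\begin{lem}[cf. \cite{bz,yu}]\label{lem:env}
$B^e$ is a nonzero free $H$-module on each side. Moreover, $B^e\ot_H\kk\cong B$ and $V\ot_HB^e\cong\Phi(V)$ as $B$-bimodules.
\end{lem}

\begin{proof}
Define a right $H$-linear map $\alpha:B\ot H\to B^e$ and a left $H$-linear map $\beta:H\ot B\to B^e$ by
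\begin{align*}
\alpha(y\ot h)&=(1\ot y)\iota(h)=h_1^{XY}\ot S(h_2^{YX})y,\\
\beta(h\ot y)&=\iota(h)(1\ot y)=h_1^{XY}\ot yS(h_2^{YX}).
\end{align*}
Their inverses are $\alpha'(x\ot y)=x_2^{XY}y\ot x_1^{XX}$ and $\beta'(x\ot y)=x_1^{XX}\ot yS^2(x_2^{XY})$. Indeed, by \eqref{eq:S},
\begin{align*}
\alpha'\alpha(y\ot h)&=h_2^{XY}S(h_3^{YX})y\ot h_1^{XX}=y\ot h,\\
\alpha\alpha'(x\ot y)&=x_1^{XY}\ot S(x_2^{YX})x_3^{XY}y=x\ot y,\\
\beta'\beta(h\ot y)&=h_1^{XX}\ot yS\bigl(S(h_2^{XY})h_3^{YX}\bigr)=h\ot y,\\
\beta\beta'(x\ot y)&=x_1^{XY}\ot yS\bigl(x_2^{YX}S(x_3^{XY})\bigr)=x\ot y.
\end{align*}
This proves freeness. The bijection $B^e\ot_H\kk\to B$ induced by $\alpha'$ sends the class of $x\ot y$ to $xy$, so it is $B^e$-linear. The bijection $V\ot B\to V\ot_HB^e$ induced by $\beta$ sends $v\ot y$ to $v\ot_H(1\ot y)$. Multiplying on the right by $a\ot b$ gives $v\ot_H(a\ot by)$, which $\beta'$ takes to the right side of \eqref{eq:Phi}.
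\end{proof}

Lemma \ref{lem:flat} therefore applies to $\iota$ and the module $\kk$.

\begin{cor}\label{cor:ext}
The $H$-module $\kk$ is of type $\FPi$ if and only if the $B^e$-module $B$ is. In that case
\[\Ext^i_{B^e}(B,B^e)\cong\Phi\bigl(\Ext^i_H(\kk,H)\bigr)\]
as bimodules, for all $i$. \qed
\end{cor}

If $\dim V=1$, then $H$ acts on $V$ by a character $\xi$, and \eqref{eq:Phi} reads
\begin{equation}\label{eq:char}
\Phi(V)=B^{S^2\circ[\xi]},\qquad\text{where }[\xi](a)=\xi(a_1^{XX})a_2^{XY}.
\end{equation}
The winding map $[\xi]$ is an automorphism of $B$, with inverse $[\xi S]$. The converse statement is the key to the paper.

\begin{lem}\label{lem:rank}
Suppose that $S^2:B\to B$ is bijective, and let $V$ be a right $H$-module. Then $\Phi(V)\cong B^\mu$ for some automorphism $\mu$ if and only if $\dim V=1$.
\end{lem}

\begin{proof}
``If'' is \eqref{eq:char}. Conversely, let $\Phi(V)\cong B^\mu$; in particular $V\neq0$. A left $B$-linear endomorphism of $B^\mu$ has the form $y\mapsto yc$, so it is the right action of $\mu^{-1}(c)$. Hence every left $B$-linear endomorphism of $\Phi(V)$ is the right action of an element of $B$.

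Let $f:V\to V$ be any linear map. Then $f\ot\id$ is such an endomorphism, so there is $a\in B$ with
\[f(v)\ot1=va_1^{XX}\ot S^2(a_2^{XY})\qquad\text{for all }v\in V.\]
Applying $\id\ot S^{-2}$ gives $f(v)\ot1=va_1^{XX}\ot a_2^{XY}$. Now apply the linear map $w\ot y\mapsto wS(y_1^{XX})\ot y_2^{XY}$. The left side is unchanged, and we get
\[f(v)\ot1=va_1^{XX}S(a_2^{XX})\ot a_3^{XY}=v\ot a\qquad\text{for all }v\in V.\]
So $f$ is a scalar. As $f$ was arbitrary, $\dim V=1$.
\end{proof}

In the following criterion, the implication from \eqref{eq:star} to the CY property is Yu's theorem \cite{yu}. The converse should be compared with \cite[Theorem 4.9]{zhu}.

\begin{prop}\label{prop:key}
Suppose that the antipodes of $\C$ are bijective and that $\kk$ has finite projective dimension over $H=\C(X,X)$. Then $B=\C(X,Y)$ is twisted CY of dimension $d$ if and only if
\begin{equation}\label{eq:star}
\kk\text{ is of type }\FPi\text{ over }H\quad\text{and}\quad\dim\Ext^i_H(\kk,H)=\delta_{i,d}\ \text{ for all }i.
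\end{equation}
In particular, whether $\C(X,Y)$ is twisted CY of dimension $d$ does not depend on $Y$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:ext}, either condition implies that $\kk$ is of type $\FPi$, so we may assume this. Then $\kk$ has a bounded resolution by finitely generated projectives, and applying $B^e\ot_H-$ shows that $B$ is homologically smooth. Put $V_i=\Ext^i_H(\kk,H)$, so that $\Ext^i_{B^e}(B,B^e)\cong\Phi(V_i)$. This bimodule vanishes exactly when $V_i=0$. By Lemma \ref{lem:rank}, it is isomorphic to $B^\mu$ for an automorphism $\mu$ exactly when $\dim V_i=1$.
\end{proof}

\subsection{Antipodes}\label{s:anti}

Bijectivity of all the antipodes is a standing hypothesis in \cite{wyz}, and a reader who grants it may skip this subsection. It is in fact automatic. For the Hopf algebra itself this is due to Le Meur \cite{lm}, and the passage to the cogroupoid is noted in \cite[Remark 2.6]{yu}. We include direct arguments for both.

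\begin{lem}\label{lem:anti}
If $\C$ is a connected cogroupoid and some $\C(X,X)$ is twisted CY, then all antipodes of $\C$ are bijective.
\end{lem}

\begin{proof}
Corollary \ref{cor:ext} with $Y=X$ gives a right $H$-module $V$ and an automorphism $\mu$ with $\Phi(V)\cong H^\mu$. Applying $\kk\ot_H-$ shows that $\dim V=1$. So $H^\nu\cong H^\mu$ with $\nu=S^2\circ[\xi]$, by \eqref{eq:char}. A left $H$-linear bijection $H\to H$ is right multiplication by a unit $u$, so $\nu(a)u=u\mu(a)$ for all $a$. Thus $\nu$ is bijective, and hence so are $S_{X,X}^2$ and $S_{X,X}$.

Next let $X,Y$ be arbitrary objects, with $H$, $B$ and $\beta$ as in Section \ref{s:cog}. By \eqref{eq:S}, the map
\[\gamma:H\ot B\to\C(Y,X)\ot B,\qquad h\ot y\mapsto h_2^{YX}\ot yh_1^{XY},\]
has inverse $z\ot y\mapsto z_2^{XX}\ot yS(z_1^{YX})$. By \eqref{eq:anti},
\[(S_{X,Y}\ot\id)\circ\beta=\gamma\circ(S_{X,X}\ot\id),\]
both sides sending $h\ot y$ to $S(h_1^{XY})\ot yS(h_2^{YX})$. Since $B\ne0$, the map $S_{X,X}$ is bijective if and only if $S_{X,Y}$ is.

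Reversing all products and coproducts gives a connected cogroupoid with algebras $\overline{\C}(X,Y)=\C(Y,X)^{op}$ and antipodes $\overline S_{X,Y}=S_{Y,X}$. So $S_{X,X}$ is also bijective if and only if $S_{Y,X}$ is. For any objects $Y,Z$, bijectivity therefore passes from $S_{X,X}$ to $S_{Y,X}$, then to $S_{Y,Y}$, then to $S_{Y,Z}$.
\end{proof}

\subsection{Yetter-Drinfeld modules}\label{s:yd}

An object of the Yetter-Drinfeld category $\YD^H_H$ is a right $H$-module and right $H$-comodule $M$ whose coaction satisfies
\begin{equation}\label{eq:yd}
mh\mapsto m_{(0)}h_2\ot S(h_1)m_{(1)}h_3.
\end{equation}
For a comodule $W$, the \emph{free} Yetter-Drinfeld module $W\boxtimes H$ is the free right module $W\ot H$ with coaction $w\ot h\mapsto w_{(0)}\ot h_2\ot S(h_1)w_{(1)}h_3$. The \emph{relative projective} Yetter-Drinfeld modules are the direct summands of the free ones \cite[Proposition 4.2]{bi16}. In particular, they are projective as right $H$-modules.

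By \cite[Theorem 6.3]{bi14}, the functor $F$ of Theorem \ref{thm:sch} lifts to a monoidal equivalence $\widehat F:\YD^H_H\to\YD^L_L$, the comodule underlying $\widehat FM$ being $FM$. The next lemma goes back to Bichon \cite[Theorem 4.4]{bi13}.

\begin{lem}\label{lem:yd}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent. If $\kk$ has a bounded relative projective resolution in $\YD^H_H$, then the trivial right $L$-module has finite projective dimension.
\end{lem}

\begin{proof}
For $M\in\YD^H_H$, a colinear map $g:W\to M$ extends uniquely to an $H$-linear map $w\ot h\mapsto g(w)h$ on $W\boxtimes H$, and this extension is colinear by \eqref{eq:yd}. So $-\boxtimes H$ is left adjoint to the forgetful functor $\YD^H_H\to\mathcal M^H$, and likewise for $L$. The equivalences $\widehat F$ and $F$ commute with the forgetful functors, hence with their left adjoints:
\[\widehat F(W\boxtimes H)\cong FW\boxtimes L.\]
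Thus $\widehat F$ preserves relative projectives. It is exact and $\widehat F\kk\cong\kk$, so it takes the given resolution to a bounded resolution of $\kk$ by projective right $L$-modules.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $H$ and $L$ be monoidally Morita-Takeuchi equivalent Hopf algebras, with $H$ twisted CY of dimension $d$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is twisted CY of dimension $d$;
\item[(b)] $L$ is homologically smooth;
\item[(c)] the left or the right global dimension of $L$ is finite;
\item[(d)] the left or the right trivial $L$-module has finite projective dimension.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are clear from Section \ref{s:cy}. Assume (d), and write $H=\C(X,X)$ and $L=\C(Y,Y)$ as in Theorem \ref{thm:sch}. All antipodes of $\C$ are bijective by Lemma \ref{lem:anti}. In particular, the antipode of $L$ is an anti-automorphism preserving $\vps$, so the left trivial $L$-module has finite projective dimension. The same is true over $H$, which is homologically smooth. Hence Proposition \ref{prop:key} applies at both objects, and the property of being twisted CY of dimension $d$ passes along the chain
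\[H=\C(X,X)\ \rightsquigarrow\ \C(X,Y)\ \rightsquigarrow\ \C(Y,X)\ \rightsquigarrow\ \C(Y,Y)=L.\]
The first step is the proposition at $X$. The second holds because $S_{X,Y}$ is an anti-isomorphism. The third is the proposition at $Y$.
\end{proof}

The implication (b)$\Rightarrow$(a) is \cite[Theorem 2]{wyz}. The main theorem of that paper also follows at once.

\begin{thm}\label{thm:wyz}
In each of the cases {\rm(i)--(iv)} of Theorem \ref{thm:A}, the Hopf algebra $L$ is twisted CY of dimension $d$.
\end{thm}

\begin{proof}
In cases (i), (iii) and (iv), condition (c) of Theorem \ref{thm:main} is among the hypotheses. In case (ii), condition (d) holds by Lemma \ref{lem:yd}.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Example 1}\label{ex1}

We first show why a count of ranks is not available in Lemma \ref{lem:rank}. Let $\kk=\mathbb C$, and let $E$ and $E'$ be invertible matrices of sizes $m,n\geq2$ with $\tr(E^{-1}E^t)=\tr(E'^{-1}E'^t)$. Then $\mathcal B(E)$ and $\mathcal B(E')$ belong to a connected cogroupoid \cite[Lemmas 3.2 and 3.4]{bi14}. The algebra $B$ joining them is generated by the entries of an $m\times n$ matrix $u$, with relations
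\[(E'^{-1}u^tE)\,u=I_n,\qquad u\,(E'^{-1}u^tE)=I_m.\]
Hence $B^m\cong B^n$ as $B$-modules. For instance, take $\mathcal B(E)=\mathcal O_q(\mathrm{SL}_2)$ with $q+q^{-1}=-3$, and $E'=I_3$. Then $B\neq0$ and $B^2\cong B^3$.

\subsection{Example 2}

The conditions of Theorem \ref{thm:main} can fail, as Zhu discovered \cite[Example 4.11]{zhu}. We check a small example modelled on that one. Let $\operatorname{char}\kk\neq2$, and for $s,t\in\kk$ put
\[\C(s,t)=\kk\langle g^{\pm1},x\rangle/(xg+gx,\ x^2-s+tg^2).\]
This algebra has basis $g^ix^j$ with $i\in\mathbb Z$ and $j\in\{0,1\}$. The formulas
\begin{gather*}
\Delta(g)=g\ot g,\qquad\Delta(x)=x\ot1+g\ot x,\qquad\vps(g)=1,\qquad\vps(x)=0,\\
S(g)=g^{-1},\qquad S(x)=-g^{-1}x
\end{gather*}
define a connected cogroupoid with $S^4=\id$. Let $H=\C(1,1)$ and $L=\C(0,0)$. Since $L$ is free over $\kk[x]/(x^2)$, its trivial module has infinite projective dimension. So $L$ is not twisted CY.

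In $H$, the element $x$ is not a zero divisor, and we have $(1-g)(1+g)=x^2$ and $x(1+g)=(1-g)x$. So on $I=\ker\vps=H(1-g)+Hx$ there is an $H$-linear map $\varphi:I\to H$ with $m(1+g)=\varphi(m)x$. The identity $2m=m(1-g)+\varphi(m)x$ shows that $I$ is a direct summand of $H^2$. Thus $\kk$ has projective dimension at most $1$ over $H$. Finally,
\[x\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad g\mapsto\begin{pmatrix}0&z\\1&0\end{pmatrix}\]
identifies $\C(1,0)$ with $M_2(\kk[z^{\pm1}])$, which is CY of dimension $1$. By Proposition \ref{prop:key}, $H$ is twisted CY of dimension $1$.

\end{document}
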